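# Universal almost sure optimal hedging strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate a stochastic integral by a piecewise constant strategy and judge the result path by path, through the number of trades and the bracket of the error. Gobet and Landon found an almost surely optimal strategy for delta hedges in Itô models. We prove that one exists for every predictable integrand and every locally square-integrable martingale with continuous bracket. No regularity, Markov property, scaling or moment condition is needed, and the proof gives a nonasymptotic exponential bound against any competitor. We then determine the optimal pathwise rate and constant for integrands that are locally Brownian, stable or fractional, in any dimension. Finally, we construct one randomized strategy that attains this bound in all these models without knowing which of them is in force.

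## 1. Introduction

*The problem.* A trader should hold $Y_t$ units of the assets $S$, but holds a piecewise constant position $\xi$. The resulting error and its predictable bracket are

$$Z_t(\xi)=\int_0^t(Y_s-\xi_{s-})\cdot dS_s,\qquad \langle Z(\xi)\rangle_t=\int_0^t(Y_s-\xi_s)^*\,d\langle S\rangle_s\,(Y_s-\xi_s).$$

Let $N_t(\xi)$ count the trades in $(0,t]$. Gobet and Landon [12] showed that, for a delta hedge in an Itô model, the product $N_T\langle Z\rangle_T$ can be asymptotically minimized on almost every path at once. Their proof rests on an algebraic identity specific to Brownian motion. This leaves two questions. Does an almost surely optimal strategy always exist? Must one know the model in order to follow it?

We study them through the products $N_T^r\langle Z\rangle_T$, $r>0$, and the total cost

$$J^k_t(\xi)=N_t(\xi)+k\langle Z(\xi)\rangle_t,\qquad k\to\infty ,$$

where $1/k$ is the fee for one trade.

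Theorem 3.1 answers the first question: a near-minimizer of the *expected* cost is almost surely optimal, whatever the integrand. Theorems 3.2 and 3.3 answer the second for integrands that locally resemble $G_t$ times a Brownian, stable or fractional motion of self-similarity index $H$. With $d\langle S\rangle_t=Q_t\,dt$, we obtain the almost sure bound

$$\liminf N_T^{2H}\langle Z\rangle_T\ \ge\ \frac{(2H)^{2H}}{(1+2H)^{1+2H}}\Big(\int_0^T\gamma(G_t,Q_t)\,dt\Big)^{1+2H},$$

where $\gamma$ is the value of a stationary tracking problem. The bound is attained by one strategy that observes only $Y$ and $\langle S\rangle$.

*Literature background.* Martini and Patry [16] treated a fixed number of dates by multiple stopping. Fukasawa [9, 10] solved the asymptotic problem in expectation for one continuous asset. Gobet and Stazhynski extended [12] to general Brownian semimartingales [13] and removed the need to know the volatility [14]. Cai, Rosenbaum and Tankov [7] gave lower bounds in probability for continuous Itô targets. For jumps, Rosenbaum and Tankov [19] optimized the expected error in dimension one within the class of barrier rules. For fractional targets, Autran [3] obtained sharp asymptotics of the expected cost under proportional fees.

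Our results differ from these works in three respects.

1. Existence is proved without any local structure, hence without solving a limit problem.
2. The sharp pathwise bound covers multidimensional jump and rough models. Competitors choose both their stopping times and their positions freely.
3. The attaining strategy knows neither the coefficients, nor the index $H$, nor the type of noise.

Passing from optimality in mean to optimality on paths is classical for long-run problems; see Breiman [6], Mandl [15], Presman, Rotar and Taksar [18], and Algoet [1]. Lemma 2.1 does this on a finite horizon in an arbitrary filtration. The model-free construction is in the spirit of Cover [8] and [1], and uses the "shrinking dartboard" algorithm of Geulen, Vöcking and Winkler [11]. A subadditive definition of the constant is also used in [3].

The results have limits. The strategy of Theorem 3.1 is not explicit in general. We give $\gamma$ in closed form only in the Brownian case. We prove no speed of convergence for the model-free strategy.

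*Outline of the paper.* Section 2 contains two comparison lemmas and the local theory. Section 3 states and proves the theorems. Section 4 treats Itô, jump and rough volatility models. Auxiliary proofs are in the Appendix.

*Notation used throughout the paper.*

- $A^*$ is the transpose of a matrix $A$, $|A|$ is its operator norm, and $|x|_q^2=x^*qx$.
- For a path $y$, $\|y\|_L=\sup_{-L\le u\le1}|y(u)|$.
- $C$ denotes a constant that may change from line to line.

*Model.* The basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathbb P)$ satisfies the usual conditions. The price $S$ is an $\mathbb R^d$-valued locally square-integrable martingale whose predictable bracket $\langle S\rangle$ is continuous. Thus $S$ may jump, but not at predictable times. The integrand $Y$ is any predictable process with

$$\int_0^TY_t^*\,d\langle S\rangle_t\,Y_t<\infty\quad\text{a.s.}$$

A càdlàg adapted $Y$ stands for the integrand $Y_-$. A *strategy* is an adapted càdlàg step process with finitely many jumps.

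The cost involves $S$ only through $\langle S\rangle$. When we pass to an equivalent probability, this process is kept fixed. A *randomized* strategy may also use an independent random seed, which we add to $\mathcal F_0$. This preserves all our assumptions.

## 2. Admissible strategies and comparison results

### 2.1. Definitions

**Definition 2.1.** A sequence of strategies $(\bar\xi^k)_{k\ge1}$ is *almost surely optimal* if, for every sequence of strategies $(\xi^k)$ and every $\eta>0$, a.s. for all large $k$,

$$J^k_T(\bar\xi^k)\le(1+\eta)J^k_T(\xi^k)+k^\eta .$$

**Definition 2.2.** An *admissible sequence* consists of strategies $\xi^n$ and finite random numbers of dates $N^n\ge N_T(\xi^n)$ such that $N^n/\log n\to\infty$ a.s.

The inequality allows idle dates to be counted. The sequences of [12] are admissible once their parameters $\varepsilon_n$ are arranged in decreasing order, since then $n\varepsilon_n^2\to0$ and $\liminf\varepsilon_n^2N^n>0$.

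### 2.2. Fundamental lemmas about almost sure comparison

The first lemma turns a comparison in mean between stopping times into a comparison of paths.

**Lemma 2.1.** *Let $U,V$ be finite, adapted, càdlàg, nondecreasing processes on $[0,T]$, null at $0$, with jumps at most $1$. Put $D=U-V$. Assume that*

$$\mathbb E[D_\tau-D_\sigma]\le2\,\mathbb P(\sigma<\tau)+\epsilon\tag{2.1}$$

*for all stopping times $\sigma\le\tau\le T$ such that $U_\tau+V_\tau$ is bounded. Then, for $\delta\in(0,1]$ and $x\ge0$,*

$$\mathbb P\big(\exists t\le T:\ U_t>(1+\delta)V_t+6+46x/\delta\big)\le e^{-x}+\epsilon .$$

*Proof.* Let $\tau_j=\inf\{t:U_t+V_t\ge j\}\wedge T$. Then $(U+V)_{\tau_j}\le j+2$, and $U+V$ increases by at most $3$ between $\tau_j$ and $\tau_{j+1}$.

Fix an integer $I$. Write the Snell envelope of $(D_{\tau_j})_{j\le I}$ in the filtration $(\mathcal F_{\tau_j})$ as $D_{\tau_j}+\Theta_j$. Thus $\Theta_j\ge0$ and $\Theta_I=0$. Set

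$$\rho=\min\{j:\Theta_j>3\}\wedge I,\qquad\rho'=\min\{j\ge\rho:\Theta_j=0\}.$$

The time $\rho'$ is optimal for the stopping problem started at $\rho$. By (2.1),

$$3\,\mathbb P(\rho<I)\le\mathbb E\,\Theta_\rho=\mathbb E[D_{\tau_{\rho'}}-D_{\tau_\rho}]\le2\,\mathbb P(\rho<I)+\epsilon .$$

Hence $\mathbb P(\rho<I)\le\epsilon$.

The process $M_j=D_{\tau_j}+\min(\Theta_j,3)$ lies below the Snell envelope and equals it for $j<\rho$. So $M_{j\wedge\rho}$ is a supermartingale, and $M_0\le3$. Given the past, each of its increments lies in an interval of length $9$.

Take $\theta=8\delta/243$, so that $81\theta^2/8=\theta\delta/3$. By Hoeffding's lemma, $\exp\big(\theta(M_{j\wedge\rho}-M_0-\delta j/3)\big)$ is a supermartingale. The maximal inequality shows that, outside an event of probability at most $e^{-x}+\epsilon$,

$$D_{\tau_j}\le3+\delta j/3+x/\theta\qquad\text{for all }j\le I .$$

Letting $I\to\infty$ gives the same statement for all $j$.

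For $t\le T$, take $j=\lfloor U_t+V_t\rfloor$. Then $\tau_j\le t$ and $D_t\le D_{\tau_j}+1$. Therefore

$$(1-\delta/3)U_t\le(1+\delta/3)V_t+4+x/\theta .$$

Divide by $1-\delta/3\ge2/3$. ∎

The second lemma holds for each fixed market path. It is a high-probability version of the bound in [11].

**Lemma 2.2.** *Let $\xi^1,\dots,\xi^n$ be strategies, $k\ge1$ and $\theta\in(0,1/4]$. There is a randomized strategy $\check\xi$, using only their positions and running costs, such that for every $x\ge0$, given the market path and with probability at least $1-2e^{-x}$,*

$$J^k_T(\check\xi)\le(1+C\theta)\min_{e\le n}J^k_T(\xi^e)+C\Big(\frac{\log n}{\theta}+\frac{x}{\theta^2}\Big).$$

*The constant $C$ is absolute.*

*Proof.* Let $s_0=0$. Let $s_i$ be the first time at which one of the $n$ costs has grown by at least $1$ since $s_{i-1}$, or $T$ if there is none. There are finitely many such rounds, say $I$. The cost $\ell_i(e)$ of $\xi^e$ on $(s_{i-1},s_i]$ lies in $[0,2]$. Put

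$$\mu_i(e)=\exp(-\theta J^k_{s_i}(\xi^e)),\qquad|\mu_i|=\sum_e\mu_i(e).$$

Draw $e_1$ uniformly, and follow $\xi^{e_i}$ on $[s_{i-1},s_i)$. At $s_i$, keep the index with probability $\exp(-\theta\ell_i(e_i))$ and set $B_i=0$. Otherwise set $B_i=1$ and draw $e_{i+1}$ from $\mu_i/|\mu_i|$. With $\Sigma=\sum_i\ell_i(e_i)$ and $B=\sum_iB_i$, we have $J^k_T(\check\xi)\le\Sigma+B$.

Fix the market path. By induction, $e_i$ has law $\mu_{i-1}/|\mu_{i-1}|$ given $B_1,\dots,B_{i-1}$. Hence the $B_i$ are independent, and

$$\sum_i\mathbb P(B_i=1)=\sum_i\Big(1-\frac{|\mu_i|}{|\mu_{i-1}|}\Big)\le\log\frac{|\mu_0|}{|\mu_I|}\le\Phi:=\theta\min_eJ^k_T(\xi^e)+\log n .$$

It follows that $\mathbb E\exp(\theta B)\le\exp(\theta(1+\theta)\Phi)$.

Given $e_i$ and all earlier draws, $B_i=1$ with probability at least $\theta(1-\theta)\ell_i(e_i)$. Successive conditioning gives $\mathbb E\exp(\theta^2(1-\theta)^2\Sigma-\theta B)\le1$. So, with probability at least $1-2e^{-x}$,

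$$\theta B\le\theta(1+\theta)\Phi+x,\qquad\theta^2(1-\theta)^2\Sigma\le\theta B+x .$$

These two inequalities give the claim. ∎

### 2.3. Locally self-similar integrands

The assumptions of this subsection are not used in Theorem 3.1. They need only hold under some probability equivalent to $\mathbb P$.

**(A$_X$)** There is an $\mathbb R^m$-valued process $X$, defined also for negative times, with $X_0=0$, of one of the following types.

- **(S)** $X$ is a strictly $\alpha$-stable Lévy process with $1<\alpha\le2$, and $H=1/\alpha$. No symmetry is required.
- **(F)** $X_t=\int\big[(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big]dW_s$, where $0<H<1$ and $W$ is a two-sided standard Brownian motion.

The *noise* is $X$ in case (S) and $W$ in case (F). It is adapted, its negative-time path is $\mathcal F_0$-measurable, and its increments after $t\ge0$ are independent of $\mathcal F_t$. An independent past can always be added to the model.

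We put $p=1/(1+2H)$.

**(A$_S$)** $d\langle S\rangle_t=Q_t\,dt$, where $Q$ is adapted and positive-definite, with bounded càdlàg paths on $[0,T)$.

The mesh $h$ always runs through the values $T2^{-i}$. Put $t_j=jh$ for $0\le j<T/h$, and let $\operatorname{Av}_h=\frac hT\sum_j$ denote the average over these blocks. For a path $f$, extended by $f_0$ to negative times if necessary, set

$$f^j(u)=h^{-H}(f_{t_j+hu}-f_{t_j}),\qquad u\le1 .$$

Let $\nu(y)$ be the largest number of disjoint intervals $[a,b)\subset[0,1]$ with $\int_a^b|y(u)-y(a)|^2du>1$. The following properties are immediate.

- **(ν1)** $\nu(y)\le4\|y\|_0^2$.
- **(ν2)** On each of these intervals, $y$ oscillates by more than $1$.
- **(ν3)** If all increments satisfy $|\Delta y|\le|\Delta y_1|+|\Delta y_2|$, then $\nu(y)\le\nu(2y_1)+\nu(2y_2)$.

**(A$_Y$)** $Y$ is càdlàg and adapted. There is an adapted $d\times m$-matrix process $G$, with bounded càdlàg paths on $[0,T)$, such that a.s.

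$$\lim_{h\to0}\operatorname{Av}_h\big(1\wedge\|Y^j-G_{t_j}X^j\|_0\big)=0,\tag{2.2}$$

$$\lim_{K\to\infty}\limsup_{h\to0}\operatorname{Av}_h\big(\nu(cY^j)-K\big)_+=0\qquad\text{for all }c>0 .\tag{2.3}$$

Condition (2.2) is a local linearization. Condition (2.3) prevents rare blocks from carrying a large cost. The matrix $G$ may be degenerate. Both conditions are checked for standard models in Section 4.

### 2.4. The cell problem and averages over blocks

Let $\mathsf X$ be a copy of $X$ indexed by $\mathbb R$, on a separate space with expectation $\mathsf E$. For a step path $\zeta$, a target $y$ and a positive-definite matrix $q$, define

$$\mathcal C_M(\zeta;y,q)=N_M(\zeta)+\int_0^M|y(u)-\zeta(u)|_q^2\,du,\qquad v_M(g,q)=\inf_\zeta\mathsf E\,\mathcal C_M(\zeta;g\mathsf X,q).$$

The infimum is over strategies adapted to the augmented filtration of $\mathsf X$, including its negative-time path. Write $\mathcal C=\mathcal C_1$ and

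$$v^K(g,q)=\inf_\zeta\mathsf E[\mathcal C(\zeta;g\mathsf X,q)\wedge K].$$

On $[0,1]$, decompose $\mathsf X=\mathsf X^\circ+\mathsf R$. In case (S), $\mathsf R=0$. In case (F), $\mathsf X^\circ_u=\int_0^u(u-s)^{H-1/2}dW_s$, and $\mathsf R$ is continuous and known at time $0$. Let $R^j$ be the corresponding part of $X^j$.

We need two simple kinds of strategy.

The *reset rule* moves the position to the current target. It does so again whenever the weighted error accumulated since its last move reaches $1$. If the weights have norm less than $c^2$, its cost on any interval $[s,1]$, including the first move, is at most

$$2+2\nu(cy).\tag{2.4}$$

For the second kind, let $\mathcal D_l$ be the finite set of step paths on $[0,1]$ that jump only at times $i2^{-l}<1$ and take values in $2^{-l}\mathbb Z^d\cap[-l,l]^d$. A *finite rule* is a map $\pi$ from paths $y$ into some $\mathcal D_l$ with the following property. Its value at time $i2^{-l}$ is determined by finitely many tests "$y_\iota(s)>b$", where $y_\iota$ is a coordinate, $s\le i2^{-l}$ is rational, and $b\ne0$ is rational. There are countably many finite rules.

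We give paths the topology of convergence in $L^2([0,1])$ and at every rational time $u\le1$. Each coordinate of $g\mathsf X_s$ is either zero or atomless. So every finite rule is a.s. locally constant at $g\mathsf X$. The paths $\mathsf R$ and $R^j$ carry the uniform topology.

**Proposition 2.1.** *Assume* (A$_X$).

(i) *The limit $\gamma(g,q)=\lim_{M\to\infty}v_M(g,q)/M$ exists. It is Borel, bounded on bounded sets, and positive unless $g\mathsf X\equiv0$. For $a>0$,*

$$\gamma(g,aq)=a^p\gamma(g,q),\qquad a^p\gamma(g,q)-1\le v_1(g,aq)\le a^p\gamma(g,q).\tag{2.5}$$

(ii) *$v^K\uparrow v_1$ as $K\to\infty$, and $v^K(g,q)=\inf_\pi\mathsf E[\mathcal C(\pi(g\mathsf X);g\mathsf X,q)\wedge K]$, the infimum being over finite rules.*

(iii) *There is a bounded continuous function $w^K$ with $\mathsf E\,w^K(g,q,\mathsf R)=v^K(g,q)$ such that*

$$\mathbb E\big[\mathcal C(\zeta;gX^j,q)\wedge K\,\big|\,\mathcal F_{t_j}\big]\ge w^K(g,q,R^j)$$

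*for all $\mathcal F_{t_j}$-measurable $g,q$ and all strategies $\zeta$ adapted to $(\mathcal F_{t_j+hu})_{u\le1}$.*

The proof is in Appendix A.1.

For a strategy $\xi$, let $J_j(\xi)$ be its $J^k$-cost on $(t_j,t_{j+1}]$, and put

$$a=kh^{1+2H},\qquad\zeta_j(u)=h^{-H}(\xi_{t_j+hu}-Y_{t_j}).$$

A change of variables gives

$$J_j(\xi)=N_1(\zeta_j)+a\int_0^1|Y^j(u)-\zeta_j(u)|^2_{Q_{t_j+hu}}du,\qquad k^{-p}J^k_T(\xi)=Ta^{-p}\operatorname{Av}_hJ_j(\xi).\tag{2.6}$$

**Proposition 2.2.** *Assume* (A$_X$), (A$_S$) *and* (A$_Y$). *For almost every $\omega$, the following hold as $h\to0$.*

(i) *The empirical law of $(t_j,Q_{t_j},G_{t_j},Y^j,R^j)_j$ converges weakly to the law of $(t,Q_t(\omega),G_t(\omega),G_t(\omega)\mathsf X,\mathsf R)$. Here $t$ is uniform on $[0,T]$ and independent of $\mathsf X$.*

(ii) *For each $K$, uniformly in the step path $\xi$ and in bounded $a$,*

$$\operatorname{Av}_h\big|J_j(\xi)\wedge K-\mathcal C(\zeta_j;G_{t_j}X^j,aQ_{t_j})\wedge K\big|\to0 .$$

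*The same holds with $Y^j$ in place of $G_{t_j}X^j$.*

The proof is in Appendix A.2.

## 3. Main results

### 3.1. Statements

Choose a probability $\tilde{\mathbb P}\sim\mathbb P$ under which $\int_0^TY^*d\langle S\rangle Y$ is integrable. One always exists. The zero strategy then has finite expected cost. Let $\hat\xi^k$ be any strategy with

$$\tilde{\mathbb E}J^k_T(\hat\xi^k)\le\inf_\xi\tilde{\mathbb E}J^k_T(\xi)+e^{-2k}.\tag{3.1}$$

**Theorem 3.1.** *In every model of Section 1, the following hold.*

(i) *For every strategy $\xi$, every $\delta\in(0,1]$ and every $x\ge0$,*

$$\tilde{\mathbb P}\Big(\exists t\le T:\ J^k_t(\hat\xi^k)>(1+\delta)J^k_t(\xi)+6+\frac{46x}\delta\Big)\le e^{-x}+e^{-2k}.$$

*In particular, $(\hat\xi^k)$ is almost surely optimal.*

(ii) *For every almost surely optimal sequence $(\bar\xi^k)$, every admissible sequence $(\xi^n,N^n)$ and every $r>0$,*

$$\liminf_{k\to\infty}N_T(\bar\xi^k)^r\langle Z(\bar\xi^k)\rangle_T\le\liminf_{n\to\infty}(N^n)^r\langle Z(\xi^n)\rangle_T\qquad\text{a.s.}$$

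*On the event $\{N^{n+1}/N^n\to1\}$, the same holds with $\limsup$ on both sides.*

**Remark 3.1.** The proof of (i) uses only that a change of position costs at most $1$. It therefore applies to any trading fee with values in $[0,1]$, and to positions constrained to a set containing $0$. After normalization, this includes a separate fee for each asset traded, and proportional fees under position limits.

For the next two theorems, assume (A$_X$), (A$_S$) and (A$_Y$), and set

$$\Lambda=\int_0^T\gamma(G_t,Q_t)\,dt<\infty .$$

**Theorem 3.2.** *Every sequence of strategies $(\xi^k)$ satisfies*

$$\liminf_{k\to\infty}k^{-p}J^k_T(\xi^k)\ge\Lambda\qquad\text{a.s.}\tag{3.2}$$

*Every admissible sequence satisfies*

$$\liminf_{n\to\infty}(N^n)^{2H}\langle Z(\xi^n)\rangle_T\ge p(1-p)^{2H}\Lambda^{1+2H}\qquad\text{a.s.}\tag{3.3}$$

We now define the model-free strategy. A *scheme* assigns a finite rule $\pi_t$ to each $t\in[0,T)$, and is constant on the intervals of some dyadic partition. Fix an enumeration of the countably many schemes.

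Given $k$, an *expert* is specified by one of the first $k$ schemes and three integers $i,i',K\in\{1,\dots,k\}$. Put $h=T2^{-i}$ and $\varepsilon=2^{-i'}$. At time $t_j+hu$, $0\le u<1$, the expert holds

$$Y_{t_j}+\varepsilon\,\pi_{t_j}\Big(\frac{Y_{t_j+h\,\cdot}-Y_{t_j}}{\varepsilon}\Big)(u).\tag{3.4}$$

If the $J^k$-cost of (3.4) since $t_j$ reaches $K$, the expert uses the reset rule for the rest of that block.

Let $\check\xi^k$ be the strategy obtained by applying Lemma 2.2 to these $k^4$ experts, with $\theta=1/(4+\log k)$. It depends only on $k$, $T$, the past of $Y$ and $\langle S\rangle$, and the seed.

**Theorem 3.3.** *In every model satisfying* (A$_X$), (A$_S$) *and* (A$_Y$), *almost surely,*

$$k^{-p}N_T(\check\xi^k)\to(1-p)\Lambda,\qquad k^{1-p}\langle Z(\check\xi^k)\rangle_T\to p\Lambda .$$

*Hence $\check\xi^k$ attains the bounds (3.2) and (3.3) as limits. If $\Lambda>0$ a.s., this sequence is admissible and almost surely optimal. The same two limits hold for every almost surely optimal sequence.*

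### 3.2. Proof of Theorem 3.1

*Step 1: Splicing two strategies.* Put $U=J^k(\hat\xi^k)$, $V=J^k(\xi)$ and $D=U-V$. Since $\langle S\rangle$ is continuous, $U$ and $V$ have jumps at most $1$.

Let $\sigma\le\tau$ be stopping times with $U_\tau+V_\tau$ bounded. Consider the strategy $\xi'$ equal to $\xi$ on $[\sigma,\tau)$ and to $\hat\xi^k$ elsewhere. It needs at most one extra trade at each end of this interval, so

$$J^k_T(\xi')\le J^k_T(\hat\xi^k)-(D_\tau-D_\sigma)+2\cdot\mathbf 1_{\sigma<\tau}.$$

Take expectations and use (3.1). This gives (2.1) under $\tilde{\mathbb P}$ with $\epsilon=e^{-2k}$. Lemma 2.1 yields the inequality in (i).

*Step 2: Simultaneous comparison.* Let $(\xi^n)$ be any sequence of strategies. Apply the inequality to $\xi^n$, with $x=2\log(nk)$, for all pairs with $n\le e^k$. The failure probabilities are summable over these pairs. Thus a.s., for each rational $\delta\in(0,1]$ and all but finitely many such pairs,

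$$J^k_T(\hat\xi^k)\le(1+\delta)J^k_T(\xi^n)+6+92\log(nk)/\delta .\tag{3.5}$$

The choice $n=k$ proves almost sure optimality.

*Step 3: Product criteria.* In this step put $p=1/(1+r)$ and $c_r=(1+r)r^{-r/(1+r)}$. The weighted arithmetic–geometric mean inequality gives

$$N+kE\ge c_r(kN^rE)^p\qquad(N,E\ge0).\tag{3.6}$$

Fix $\omega$ and $\ell\in(0,\infty)$. Suppose $n,k\to\infty$ along pairs for which

$$(N^n)^r\langle Z(\xi^n)\rangle_T\le\ell,\qquad N^n\sim(r\ell k)^p .$$

Admissibility gives $\log(nk)=o(k^p)$, so (3.5) applies. It yields

$$J^k_T(\hat\xi^k)\le(1+o(1))\big(N^n+k\ell(N^n)^{-r}\big)=(1+o(1))\,c_r(\ell k)^p .\tag{3.7}$$

By Definition 2.1, the same bound holds for $\bar\xi^k$. Then (3.6) gives $N_T(\bar\xi^k)^r\langle Z(\bar\xi^k)\rangle_T\le\ell+o(1)$ along these pairs.

For the $\liminf$ statement, let $\ell$ exceed the right-hand side. Take a subsequence of indices $n$ on which the product is at most $\ell$, and choose $k=\lceil(N^n)^{1+r}/(r\ell)\rceil$.

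For the $\limsup$ statement, let $\ell$ exceed the competitor's $\limsup$. For each $k$, take the first $n$ with $N^n\ge(r\ell k)^p$. The condition $N^{n+1}/N^n\to1$ gives $N^n\sim(r\ell k)^p$. ∎

### 3.3. Proof of Theorem 3.2

*Step 1: A bound on each block.* Fix positive integers $a_0$ and $K$. For large $k$, let $h$ be the smallest dyadic mesh such that $a_k=kh^{1+2H}\ge a_0$. Then $a_k<8a_0$, and the number of blocks is of order $k^p$.

Define $\zeta_j$ from $\xi^k$, and set

$$\mathcal C^{(j)}=\mathcal C(\zeta_j;G_{t_j}X^j,a_kQ_{t_j})\wedge K .$$

This variable is bounded and $\mathcal F_{t_{j+1}}$-measurable. Proposition 2.1(iii) bounds its conditional mean from below. Azuma's inequality and the Borel–Cantelli lemma give

$$\operatorname{Av}_h\mathcal C^{(j)}\ge\operatorname{Av}_hw^K(G_{t_j},a_kQ_{t_j},R^j)-o(1)\qquad\text{a.s.}$$

*Step 2: Passage to the limit.* Take any subsequence on which $a_k\to a$. Proposition 2.2 gives

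$$\liminf\operatorname{Av}_hJ_j(\xi^k)\ge\frac1T\int_0^Tv^K(G_t,aQ_t)\,dt .$$

Let $K\to\infty$ and use (2.5). The left side is at least $a^p\Lambda/T-1$. By (2.6),

$$\liminf_kk^{-p}J^k_T(\xi^k)\ge\Lambda-Ta_0^{-p}.$$

Letting $a_0\to\infty$ proves (3.2).

*Step 3: The product.* Apply (3.2) to $(\hat\xi^k)$, and use (3.7) with $r=2H$. We get $\Lambda\le c_r\ell^p$ for every $\ell$ larger than the left side of (3.3). Since $c_r^{-1/p}=p(1-p)^{2H}$, this is (3.3). ∎

### 3.4. Proof of Theorem 3.3

*Step 1: Reduction to the best expert.* Apply Lemma 2.2 with $x=2\log k$. By the Borel–Cantelli lemma, a.s.,

$$J^k_T(\check\xi^k)\le(1+o(1))\min_{\text{experts }\xi}J^k_T(\xi)+O(\log^3k).\tag{3.8}$$

We may therefore fix $\omega$ and choose the expert with hindsight.

*Step 2: Choice of the expert.* Fix $a_0$, and choose $h$ and $a_k$ as in Section 3.3. Choose $\varepsilon=2^{-i'}$ so that $b_k=h^H/\varepsilon\in[1,2)$. Both exponents $i,i'$ are of order $\log k$, so they are allowed for large $k$. It suffices to work along a subsequence on which $a_k\to a$ and $b_k\to b$.

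Put $A=a^p\Lambda/T+1$, and take $c^2>8a_0\sup_t|Q_t|$. By (2.3), there is an integer $K$ such that

$$(2+2\sqrt K)\frac AK+2\limsup_{h\to0}\operatorname{Av}_h\big(\nu(cY^j)-\sqrt K\big)_+\le1 .\tag{3.9}$$

For a finite rule $\pi$, let

$$f_\pi(t)=\mathsf E\big[\mathcal C\big(b^{-1}\pi(bG_t\mathsf X);G_t\mathsf X,aQ_t\big)\wedge K\big].$$

Proposition 2.1, applied to the pair $(bG_t,aQ_t/b^2)$, gives

$$\inf_\pi f_\pi(t)=v^K(G_t,aQ_t)\le a^p\gamma(G_t,Q_t).$$

The functions $f_\pi$ are bounded by $K$ and countable in number. Their infimum is therefore approximated in $L^1$ by the minimum of finitely many of them. The sets on which each of these is minimal are approximated in measure by finite unions of dyadic intervals. So there is a scheme with

$$\frac1T\int_0^Tf_{\pi_t}(t)\,dt\le A .$$

For large $k$, this scheme and $i,i',K$ define an expert $\xi$.

*Step 3: Its cost.* Let $J_j^\circ$ be the cost of (3.4) inside block $j$, with no switch to the reset rule. The map

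$$(t,q,y,a',b')\mapsto\mathcal C\big(\pi_t(b'y)/b';y,a'q\big)\wedge K$$

is bounded. At $(a',b')=(a,b)$ it is continuous almost everywhere for the limit law in Proposition 2.2(i). Both parts of that proposition give

$$\limsup\operatorname{Av}_h(J_j^\circ\wedge K)\le A .$$

In particular, the asymptotic frequency of blocks with $J_j^\circ\ge K$ is at most $A/K$. Allowing one trade at the end of each block and using (2.4),

$$J_j(\xi)\le J_j^\circ\wedge K+1+\big(2+2\nu(cY^j)\big)\mathbf 1_{J_j^\circ\ge K}.$$

By (3.9), $\limsup\operatorname{Av}_hJ_j(\xi)\le A+2$. Equations (2.6) and (3.8) now give

$$\limsup_kk^{-p}J^k_T(\check\xi^k)\le\Lambda+3Ta_0^{-p}.$$

Let $a_0\to\infty$ and use (3.2). Thus $k^{-p}J^k_T(\check\xi^k)\to\Lambda$. By Definition 2.1 and (3.2), every almost surely optimal sequence has the same limit.

*Step 4: Separating trades and error.* Let $(\xi^n)$ be any sequence with $n^{-p}J^n_T(\xi^n)\to\Lambda$. Let $(x,y)$ be a limit point of

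$$\big(n^{-p}N_T(\xi^n),\ n^{1-p}\langle Z(\xi^n)\rangle_T\big).$$

Then $x+y=\Lambda$. Apply (3.5) with $k=\lceil\beta n\rceil$, together with (3.2) for $(\hat\xi^k)$. This gives $x+\beta y\ge\beta^p\Lambda$ for every $\beta>0$. Equality holds at $\beta=1$, so differentiation gives $y=p\Lambda$ and $x=(1-p)\Lambda$. ∎

## 4. Examples

**Proposition 4.1.** *Under* (A$_X$), *assumption* (A$_Y$) *holds in each of the following cases.*

(i) *$Y_t=\varphi(X_t,\Theta_t)$, where $\varphi$ is $C^1$ and $\Theta$ is continuous and adapted. Each coordinate of $\Theta$ has finite variation or is Hölder of some order greater than $H$. Here $G_t=D_x\varphi(X_t,\Theta_t)$.*

(ii) *$X$ is of type* (S) *and $Y=V+\int G_-\,dX$. Here $V$ is adapted, càdlàg and of finite variation, and $G$ is adapted with bounded càdlàg paths on $[0,T)$.*

The proof is in Appendix A.3.

### 4.1. Itô models

Let $X$ be a standard Brownian motion. By [12, Lemma 3.1], the equation $2\operatorname{Tr}(x)x+4x^2=g^*qg$ has a unique nonnegative-definite solution $x$. We claim that

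$$\gamma(g,q)=2\operatorname{Tr}(x).$$

Projecting positions on the range of $g$ reduces the cell problem to tracking $\mathsf X$ with weight $g^*qg$. Use the quartic function $f(y)=(1-y^*xy)_+^2$, as in [2]. It takes values in $[0,1]$ and has a bounded Lipschitz gradient. Almost everywhere,

$$\tfrac12\Delta f(y)\le y^*g^*qg\,y-2\operatorname{Tr}(x),$$

with equality on $\{y^*xy<1\}$. Itô's formula gives $v_M\ge2M\operatorname{Tr}(x)-1$. Resetting at each exit from this set gives $v_M\le2M\operatorname{Tr}(x)+1$. This proves the claim.

In the elliptic setting of [12], Proposition 4.1(ii) applies with $G=D^2_{xx}u\,\sigma$ and $Q=\sigma\sigma^*$. Bound (3.3) becomes their bound $\big(\int_0^T\operatorname{Tr}(x_t)\,dt\big)^2$.

**Remark 4.1.** Some restriction on the model is necessary in Theorem 3.3. Let $S$ and $Y$ be independent scalar Brownian motions. Keep the optimal exit dates, but replace each position by the mean of $Y$ over the holding period. By the law of large numbers, this reduces the cost by a fixed fraction. The modified strategy anticipates, but it is legitimate in the model where the path of $Y$ is frozen and deterministic. By Fubini's theorem, a procedure optimal in all these frozen models would contradict (3.2).

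### 4.2. Pure jump models

Let $dS_t=\sigma(t,S_{t-})\,dL_t$, with $\sigma$ continuous and invertible. Here $L$ is a square-integrable pure jump Lévy martingale with nondegenerate covariance, and we use its filtration. Suppose its Lévy measure has a positive density $\varrho$ with respect to an $\alpha$-stable Lévy measure $\Pi$, where $1<\alpha<2$ and $\int(\sqrt\varrho-1)^2d\Pi<\infty$. This covers exponentially tempered stable processes, symmetric or not.

Under this condition, the law of $L$ on $[0,T]$ is equivalent to that of a strictly stable process plus a drift [20, Theorem 33.1]. Let $Y_t=\varphi(t,S_t)$ with $\varphi\in C^{1,2}([0,T]\times\mathbb R^d)$. Itô's formula puts $Y$ in the form of Proposition 4.1(ii), with $G=D_x\varphi\,\sigma$. On $\{\Lambda>0\}$, the optimal pathwise order of $\langle Z\rangle_T$ among all admissible sequences is therefore $N^{-2/\alpha}$, and $\check\xi^k$ attains the constant.

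### 4.3. Rough volatility

Consider the rough Bergomi model [4] with $H<1/2$:

$$dS_t=S_t\sqrt{V_t}\,dB_t,\qquad V_t=V_0\exp\Big(\eta\int_0^t(t-s)^{H-1/2}dW_s-\frac{\eta^2t^{2H}}{4H}\Big),\qquad d\langle B,W\rangle_t=\rho\,dt .$$

For $T'>T$, the forward variance $F_t=\mathbb E[V_{T'}|\mathcal F_t]$ satisfies $dF=\Psi\,dW$, with $\Psi_t=\eta(T'-t)^{H-1/2}F_t$. Its variance-optimal hedge in the stock is $Y=\rho\Psi/(S\sqrt V)$.

The Volterra integral above differs from $X$ by a continuous process of finite variation. Indeed, the derivative of the difference has $L^1$ norm at most $Ct^{H-1}$. Proposition 4.1(i) therefore applies with $G=-\eta Y/2$, and

$$\Lambda=\gamma(1,1)\int_0^T|\eta\rho\Psi_t/2|^{2p}\,dt .$$

If $\eta\rho\ne0$, the optimal order of $\langle Z\rangle_T$ is $N^{-2H}$.

The barrier rule that is optimal in Section 4.1 can be poor for rough integrands. Let $T=Q=1$, and let $Y$ be a fractional Brownian motion with $\mathbb EY_t^2=t^{2H}$. A uniform grid has $\mathbb E[N^{2H}\langle Z\rangle_1]\le1$, so by Fatou's lemma the bound (3.3) is at most $1$.

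**Proposition 4.2.** *Consider the rule that resets to $Y$ whenever $|Y-\xi|$ reaches $\varepsilon$. There is an absolute $c>0$ such that, for every small $H$ and all sufficiently small $\varepsilon$,*

$$\mathbb P\big(N_1^{2H}\langle Z\rangle_1\ge c/H\big)\ge3/5 .$$

*Proof.* The positions lie in $\varepsilon\mathbb Z$. The expected time that $Y$ spends within $\varepsilon/40$ of this lattice tends to $1/20$. Hence $\langle Z\rangle_1\ge\varepsilon^2/3200$ with probability at least $4/5$.

Sudakov's inequality on $\lceil e^{1/(2H)}\rceil$ equidistant points gives $\mathbb E\sup_{[0,1]}Y\ge2c_0/\sqrt H$ for an absolute $c_0>0$; see also [5]. For small $H$, Gaussian concentration shows that this supremum exceeds $c_0/\sqrt H$ with probability at least $9/10$.

Define $s$ by $c_0s^H=2\varepsilon\sqrt H$. Each interval of length $s$ contains a trade with probability at least $9/10$. By Markov's inequality, $N_1\ge1/(4s)$ with probability at least $4/5$. On that event, $N_1^{2H}\ge c_0^2/(16H\varepsilon^2)$. Multiply the two bounds. ∎

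## Appendix

### A.1. Proof of Proposition 2.1

*Moments.* For every $c$, $\nu(c\mathsf X)$ has all moments. In case (F) this follows from (ν1). In case (S), (ν2) bounds it by the number of successive displacements of $c\mathsf X$ of size at least $1/2$ in $[0,1]$. This is a renewal count with positive interarrival times. By (2.4), $v_1$ is bounded on bounded sets.

*The limit.* A strategy on $[0,M+M']$ can be restricted to the two subintervals. Conversely, two strategies can be joined with one trade. Stationarity of the increments gives

$$v_M+v_{M'}\le v_{M+M'}\le v_M+v_{M'}+1 .$$

Since $v_M$ is nondecreasing in $M$, Fekete's lemma shows that $\gamma$ exists and that $\gamma M-1\le v_M\le\gamma M$. Self-similarity gives $v_M(g,aq)=v_{a^pM}(g,q)$, and (2.5) follows. Positivity follows from

$$\mathcal C(\zeta;g\mathsf X,q)\ge1\wedge\inf_z\int_0^1|g\mathsf X_u-z|_q^2\,du .$$

*Removing the truncation.* Take a strategy with $\mathsf E[\mathcal C\wedge K]\le v_1+1$. Its cost reaches $K$ with probability at most $(v_1+1)/K$. Switch to the reset rule when this happens. By (2.4) and the Cauchy–Schwarz inequality, for $c^2>|q|$,

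$$v_1\le\mathsf E[\mathcal C\wedge K]+\sqrt{(v_1+1)/K}\ \|2+2\nu(cg\mathsf X)\|_{L^2}.$$

Hence $v^K\uparrow v_1$.

*Discretization.* Given a step path $\zeta$, sample it at the times $i2^{-l}<1$ and round the values, obtaining $\zeta^{(l)}\in\mathcal D_l$. This preserves adaptedness and does not increase the number of jumps. Also, $\zeta^{(l)}\to\zeta$ boundedly and almost everywhere. Thus

$$\limsup_l\mathcal C(\zeta^{(l)};y,q)\le\mathcal C(\zeta;y,q).\tag{A.1}$$

Minimizing the conditional mean of $\mathcal C\wedge K$ over adapted $\mathcal D_l$-valued strategies is a problem with finitely many dates and actions. Let $\mathcal V_{2^l}(z_0,\dots,z_{2^l-1})$ be the truncated cost of the successive positions $z_i$. The problem is solved by the recursion

$$\mathcal V_i(z_0,\dots,z_{i-1})=\min_z\mathbb E\big[\mathcal V_{i+1}(z_0,\dots,z_{i-1},z)\,\big|\,\text{information at time }i2^{-l}\big].$$

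Future increments of the noise are independent of this information. So $\mathcal V_i$ and a minimizer are measurable functions of $g$, $q$, $g\mathsf R$, the earlier positions, and the path of $g$ times the noise on $[0,i2^{-l}]$. These functions are the same in every filtration having that independence property.

Write $\mathcal V_0=w^K_l(g,q,\mathsf R)$. The sets $\mathcal D_l$ increase, so $w^K_l$ decreases to a limit $w^K$. Inequality (A.1) and the reverse Fatou lemma give the conditional bound in (iii). They also give $v^K\ge\mathsf E\,w^K(g,q,\mathsf R)$.

*Finite rules.* In case (F) we use the following known fact [17]: for $u\ge0$, a two-sided fractional Brownian motion and the Brownian motion in its moving-average representation generate the same completed $\sigma$-field on $(-\infty,u]$. Apply it to each coordinate of $g\mathsf X$. In both cases, the minimizing decisions above are then functions of the past of $g\mathsf X$.

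The tests defining finite rules generate that past. So each of the finitely many decisions can be approximated in probability by a function of finitely many tests. Since the cost is bounded,

$$v^K\le\inf_\pi\mathsf E[\mathcal C(\pi(g\mathsf X);g\mathsf X,q)\wedge K]\le\mathsf E\,w^K_l(g,q,\mathsf R).$$

Letting $l\to\infty$ proves the identities in (ii) and (iii).

*Continuity.* Uniformly in $\zeta$,

$$\Big|\sqrt{\mathcal C(\zeta;y,q)\wedge K}-\sqrt{\mathcal C(\zeta;y',q)\wedge K}\Big|\le\sqrt K\wedge\big(|q|^{1/2}\|y-y'\|_0\big).\tag{A.2}$$

If $q$ is replaced by weights between $(1-\eta)q$ and $(1+\eta)q$, possibly depending on time, the truncated cost changes by at most $\eta K$. Dominated convergence now shows that $w^K$ and $v^K$ are continuous. In particular, $v_1$ and $\gamma$ are Borel. ∎

### A.2. Proof of Proposition 2.2

Let $f$ be a bounded function of a pair of paths $(y,\varrho)$, Lipschitz for $\|y\|_L+\|\varrho\|_0$. The sequence $f(X^j,R^j)$ is stationary, and its law does not depend on $h$.

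In case (S), terms more than $L+1$ apart are independent. In case (F), take two blocks at distance $D\ge2L+4$. In the coordinates of the later block, the earlier term depends only on the noise before time $1-D$. This noise contributes to each of the two later paths the function

$$u\mapsto\int_{-\infty}^{1-D}\big[(u-s)^{H-1/2}-(-s)^{H-1/2}\big]dW_s .$$

It vanishes at $0$. Its derivative on $[-L,1]$ is centered Gaussian with standard deviation at most $CD^{H-1}$. Removing this contribution makes the two terms independent. Their covariance is therefore $O(D^{H-1})$.

In both cases, the average of $f(X^j,R^j)$ over the blocks of a fixed dyadic interval has variance $O(h^{1-H})$. This is summable over dyadic $h$, so the average converges a.s. to $\mathsf Ef(\mathsf X,\mathsf R)$.

Apply this to a countable convergence-determining family, and to truncations of $\|y\|_0$. The empirical law of $(t_j,X^j,R^j)$ converges a.s., and that of $\|X^j\|_0$ is tight. Since $G$ and $Q$ are continuous at almost every time, they can be included in this convergence.

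For an integer $L$ and $j\ge L$,

$$\|Y^j-G_{t_j}X^j\|_L\le2\sum_{i=j-L}^j\Big(\|Y^i-G_{t_i}X^i\|_0+|G_{t_i}-G_{t_j}|\,\|X^i\|_0\Big).$$

By (2.2) and tightness, the right side tends to zero in frequency. This proves (i).

For each $\eta>0$, we have $(1-\eta)Q_{t_j}\le Q_t\le(1+\eta)Q_{t_j}$ throughout block $j$, except on a vanishing fraction of blocks. This uses positive-definiteness and almost everywhere continuity. Assertion (ii) now follows from (2.6), (2.2), (A.2) and the estimate stated after (A.2). ∎

### A.3. Proof of Proposition 4.1

*Preliminary estimates.* First, $\operatorname{Av}_h\nu(cX^j)^2$ is a.s. bounded, so $X$ satisfies (2.3). In case (S), the terms are independent and have all moments. In case (F), use (ν1) and the covariance estimate of Appendix A.2 for $f=\|y\|_0^4$. That estimate remains valid for this $f$ by Hölder's inequality.

If $V$ has finite variation, then $\operatorname{Av}_h\|V^j\|_0$ and, by (ν2), $\operatorname{Av}_h\nu(cV^j)$ are $O(h^{1-H})$. If $V$ is Hölder of order greater than $H$, then $\max_j\|V^j\|_0\to0$.

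*Case* (i). On a compact convex set containing the path of $(X,\Theta)$, the function $\varphi$ is Lipschitz and its derivative is uniformly continuous. Property (ν3) gives (2.3).

On blocks where $\|X^j\|_0\le K$ and $\|\Theta^j\|_0\le\eta$, Taylor's formula gives $\|Y^j-G_{t_j}X^j\|_0\le C\eta+o(1)$, uniformly in $j$. The asymptotic frequency of the other blocks tends to zero as $K\to\infty$. This proves (2.2).

*Case* (ii). By the preliminary estimates we may take $V=0$. By stopping, we may assume that $|G|$ is bounded by a constant. Since $\alpha>1$, $X$ is a martingale. The Burkholder–Davis–Gundy inequality in $L^1$ and self-similarity give

$$\mathbb E\Big[\sup_{s\le\lambda}\Big|\int_\sigma^{\sigma+s}\phi\,dX\Big|\ \Big|\ \mathcal F_\sigma\Big]\le C\delta\lambda^H\tag{A.3}$$

for every stopping time $\sigma$ and every predictable $\phi$ with $|\phi|\le\delta$.

Take first $\phi=G_-$. By (A.3), each successive displacement of $cY^j$ of size $1/2$ takes at least a fixed positive time, with conditional probability at least $1/2$. So each conditional moment of $\nu(cY^j)$ given $\mathcal F_{t_j}$ is bounded uniformly in $h$ and $j$. The differences between $\nu(cY^j)^2$ and its conditional mean are orthogonal. Their average has variance $O(h)$ and hence tends to zero a.s. Thus $\operatorname{Av}_h\nu(cY^j)^2$ is a.s. bounded, which proves (2.3).

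Next take, on block $j$,

$$\phi_s=(G_{s-}-G_{t_j})\,\mathbf 1_{|G_{s-}-G_{t_j}|\le\delta}.$$

The truncation is active on a vanishing fraction of blocks. Estimate (A.3) and the same orthogonality argument show that the upper limit in (2.2) is a.s. at most $C\delta$. Let $\delta\to0$. ∎

## References

1. Algoet, P. (1994). The strong law of large numbers for sequential decisions under uncertainty. *IEEE Trans. Inform. Theory* **40**.
2. Altarovici, A., Muhle-Karbe, J. and Soner, H. M. (2015). Asymptotics for fixed transaction costs. *Finance Stoch.* **19**.
3. Autran, A. (2026). Singular tracking of fractional Brownian motion under proportional costs. arXiv:2611.01727.
4. Bayer, C., Friz, P. and Gatheral, J. (2016). Pricing under rough volatility. *Quant. Finance* **16**.
5. Borovkov, K., Mishura, Y., Novikov, A. and Zhitlukhin, M. (2017). Bounds for expected maxima of Gaussian processes and their discrete approximations. *Stochastics* **89**.
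6. Breiman, L. (1961). Optimal gambling systems for favorable games. *Proc. Fourth Berkeley Symp.* **1**.
7. Cai, J., Rosenbaum, M. and Tankov, P. (2017). Asymptotic lower bounds for optimal tracking: a linear programming approach. *Ann. Appl. Probab.* **27**.
8. Cover, T. (1991). Universal portfolios. *Math. Finance* **1**.
9. Fukasawa, M. (2011). Asymptotically efficient discrete hedging. In *Stochastic Analysis with Financial Applications*, 331–346. Birkhäuser.
10. Fukasawa, M. (2014). Efficient discretization of stochastic integrals. *Finance Stoch.* **18**, 175–208.
11. Geulen, S., Vöcking, B. and Winkler, M. (2010). Regret minimization for online buffering problems using the weighted majority algorithm. *Proc. COLT*.
12. Gobet, E. and Landon, N. (2014). Almost sure optimal hedging strategy. *Ann. Appl. Probab.* **24**, 1652–1690.
13. Gobet, E. and Stazhynski, U. (2018). Optimal discretization of stochastic integrals driven by general Brownian semimartingale. *Ann. Inst. Henri Poincaré Probab. Stat.* **54**.
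14. Gobet, E. and Stazhynski, U. (2019). Model-adaptive optimal discretization of stochastic integrals. *Stochastics* **91**.
15. Mandl, P. (1974). Estimation and control in Markov chains. *Adv. in Appl. Probab.* **6**.
16. Martini, C. and Patry, C. (1999). Variance optimal hedging in the Black–Scholes model for a given number of transactions. INRIA research report.
17. Pipiras, V. and Taqqu, M. S. (2002). Deconvolution of fractional Brownian motion. *J. Time Ser. Anal.* **23**.
18. Presman, E., Rotar, V. and Taksar, M. (1993). Optimality in probability and almost surely. The general scheme and a linear regulator problem. *Stochastics Stochastics Rep.* **43**.
19. Rosenbaum, M. and Tankov, P. (2014). Asymptotically optimal discretization of hedging strategies with jumps. *Ann. Appl. Probab.* **24**, 1002–1048.
20. Sato, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.
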